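\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, citecolor=black, linkcolor=black, urlcolor=black]{hyperref}

\def\bfs{\boldsymbol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cx}{\widehat{\C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\CRR}{\operatorname{CRR}}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{def*}{Definition}

\begin{document}

\title{Residue Dynamics and the Real Locus for Multiple SLE(0)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alberts, Byun, Kang, and Makarov that SLE$(0,\bfs\rho)$ Loewner chains, with force points at the critical points and poles of a real rational function, grow its real locus. The existing proof constructs a field of integrals of motion and then shows that a system of algebraic relations between poles and critical points persists in time. Our proof needs neither step. We move each pole and its residue along the Loewner flow, which defines an explicit rational function at every time. Its derivatives at the driving functions solve a homogeneous linear system with zero initial data, so they vanish, and the theorem follows from the chain rule. The argument allows arbitrary growth speeds and uses no regularity of the hulls.
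\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Peltola and Wang \cite{PW} showed that \textbf{multiple SLE}$(0)$, the $\kappa\to0$ limit of multiple SLE$(\kappa)$ in the upper half-plane $\H$, is the part in $\H$ of the \textbf{real locus} of a rational function $R$ with real critical points. Alberts, Byun, Kang, and Makarov \cite{ABKM} then found explicit Loewner chains $g_t$ that grow this locus. Each curve is an \textbf{SLE}$(0,\bfs\rho)$, with force points of weight $2$ at the other critical points of $R$ and of weight $-4$ at its poles. Their main theorem says that when the curves are grown together, at any speeds, the hulls stay in the real locus and $R\circ g_t^{-1}$ stays rational, with the driving functions as its critical points.

The proof in \cite{ABKM} has four stages. A cancellation of double sums produces an \textbf{integral of motion} for each point of $\H$. Composing it with $g_t^{-1}$ gives a product formula for $(R\circ g_t^{-1})'$. One then rules out logarithms in the primitive of this product, which shows that a system of equations called the \textbf{stationary relation} holds at all times and that the primitive is rational. Finally, the boundary values of $g_t^{-1}$ locate the hull. Integrals of motion are also the basis of the later extensions to a multiple pole at infinity \cite{Zhang} and to the radial setting \cite{MZ}, and we know of no proof that avoids them.

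In this paper we write down the answer and check it. If $R\circ g_t^{-1}$ is to be rational, then a pole $\zeta$ of $R$ with residue $r$ must become a pole $g_t(\zeta)$ with residue $r g_t'(\zeta)$. These data define a function $R_t$ that is rational by construction. Whatever the driving functions $x_j(t)$ are, $R_t$ solves Loewner's partial differential equation up to error terms proportional to the numbers $R_t'(x_j(t))$. For the SLE$(0,\bfs\rho)$ driving functions these numbers obey a \textbf{homogeneous linear system}, and they start at zero. Hence there is no error and $R_t\circ g_t=R$. The stationary relation is used only at time zero, no primitive is taken at any later time, and the map $g_t^{-1}$ is never analyzed. The tools are partial fractions and Gr\"onwall's inequality.

Several ingredients come from earlier work. The existence of $R$ is the residue computation of \cite[Theorem 2.5]{ABKM}, which we repeat in a few lines. A partial fraction formula for $R\circ g_t^{-1}$ appears in \cite[Lemma 4.2]{ABKM}, there as a consequence of the main theorem. It is also known that a \textit{given} family of rational functions satisfies an equation of Loewner type, from which one can read off the motion of its critical points and poles; see \cite{KK, Nasyrov} and the closely related \cite{GT}. Our task is the converse one, since we are given the motion and must produce the family. Keeping only the principal parts of a function composed with a conformal map is the idea behind Faber polynomials, whose derivatives at the driving function appear in \cite{TTZ}. Our contribution is to make this the starting point and to close the argument with the linear system of Lemma \ref{lem:critical}.

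Section \ref{sec:results} sets up the notation and states the theorem. Section \ref{sec:proof} contains the whole proof, which uses no result from the papers above. Section \ref{sec:example} works out the case of a single chord, and Section \ref{sec:conclusion} explains why the weights $2$ and $-4$ are forced and how the proof extends. Numbered references to \cite{ABKM} are to its arXiv version.

\section{Formulation of Main Results}\label{sec:results}

Fix $n\ge1$, a set $\bfs x=\{x_1,\ldots,x_{2n}\}$ of distinct real points, and a set $\bfs\zeta\subset\Cx\setminus\bfs x$ of $n+1$ distinct points that is closed under conjugation. We list the finite points of $\bfs\zeta$ as $\zeta_1,\ldots,\zeta_d$. Thus $d=n$ if $\infty\in\bfs\zeta$, and $d=n+1$ otherwise. The indices $i,j$ always run from $1$ to $2n$, and $k,l$ from $1$ to $d$.

\subsection{Review: Real Rational Functions and Loewner Chains}\label{subsec:review}

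We follow the terminology of \cite{ABKM}.

\begin{def*}
The class $\CRR_{n+1}(\bfs x)$ consists of the rational functions with real coefficients, degree $n+1$, and critical set $\bfs x$. The real locus of such a function is $\Gamma(R)=R^{-1}(\R\cup\{\infty\})$.
\end{def*}

A rational function of degree $n+1$ has $2n$ critical points on the sphere, counted with multiplicity. Therefore \textit{a real rational function with exactly $n+1$ poles, all simple, belongs to $\CRR_{n+1}(\bfs x)$ as soon as its derivative vanishes on $\bfs x$}. In the other direction, if $R\in\CRR_{n+1}(\bfs x)$ has pole set $\bfs\zeta$, then its $n+1$ poles are simple and
\begin{equation}\label{eq:R}
R(z)=az+b+\sum_k\frac{r_k}{z-\zeta_k},
\end{equation}
where $a,b\in\R$, every $r_k$ is non-zero, and $a\ne0$ exactly when $\infty\in\bfs\zeta$.

\begin{def*}
Let $\bfs\rho_j=2\sum_{i\ne j}\delta_{x_i}-4\sum_{\zeta\in\bfs\zeta}\delta_\zeta$, and let $\nu_1,\ldots,\nu_{2n}\ge0$ be measurable functions of time. The $\bfs\nu$-superposition of the SLE$(0,x_j,\bfs\rho_j)$ processes is the Loewner chain
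\begin{equation}\label{eq:g}
\partial_tg_t(z)=v_t(g_t(z)),\qquad g_0(z)=z,\qquad v_t(z)=\sum_j\frac{2\nu_j(t)}{z-x_j(t)},
\end{equation}
whose driving functions start at $x_j(0)=x_j$ and satisfy, with $\zeta_k(t)=g_t(\zeta_k)$,
\begin{equation}\label{eq:x}
\dot x_j=\nu_jU_j+\sum_{i\ne j}\frac{2\nu_i}{x_j-x_i},\qquad
U_j=\sum_{i\ne j}\frac{2}{x_j-x_i}-\sum_k\frac{4}{x_j-\zeta_k}.
\end{equation}
It runs until the first time $\tau$ at which two of the points $x_j(t),\zeta_k(t)$ collide. The trajectory $g_t(z)$ exists for $t<\tau_z\wedge\tau$, where $\tau_z$ is the time at which it reaches a driving function. The hull is $K_t=\{z\in\overline{\H}:\tau_z\le t\}$.
\end{def*}

This is the system \cite[(2.3) and (3.2)]{ABKM}. Since the weights are only measurable, solutions are understood to be absolutely continuous and the equations to hold for almost every $t$. The weights are then integrable on each $[0,t]\subset[0,\tau)$, as the imaginary part of \eqref{eq:g} shows. The driving functions are real because $\bfs\zeta$ is closed under conjugation.

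\subsection{Loewner Chains for the Real Locus}

The following is \cite[Theorem 2.2]{ABKM}, together with the formula \eqref{eq:Rt} on which our proof is based.

\begin{thm}\label{thm:main}
Suppose that $\bfs x$ and $\bfs\zeta$ satisfy the \textbf{stationary relation}
\begin{equation}\label{eq:stationary}
\sum_j\frac1{\zeta_k-x_j}=\sum_{l\ne k}\frac2{\zeta_k-\zeta_l},\qquad k=1,\ldots,d.
\end{equation}
\begin{enumerate}[(i)]
\item There is an $R\in\CRR_{n+1}(\bfs x)$ with pole set $\bfs\zeta$.
\item Write any such $R$ in the form \eqref{eq:R}. For every $\bfs\nu$-superposition and every $t<\tau$, the function $R\circ g_t^{-1}$ coincides with
\begin{equation}\label{eq:Rt}
R_t(z):=az+b+\sum_k\frac{r_k\,g_t'(\zeta_k)}{z-g_t(\zeta_k)},
\end{equation}
and $R_t\in\CRR_{n+1}(\bfs x(t))$.
\item For every such $R$, $\bfs\nu$, and $t$, the hull $K_t$ is contained in $\Gamma(R)$.
\end{enumerate}
\end{thm}

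As in \cite{ABKM}, a point of $\bfs\zeta$ at infinity contributes nothing to \eqref{eq:x} or \eqref{eq:stationary}.

\section{Residue Dynamics and Loewner Flow}\label{sec:proof}

For the two lemmas, let $R\in\CRR_{n+1}(\bfs x)$ have pole set $\bfs\zeta$ and \textit{define} $R_t$ by \eqref{eq:Rt}. By \eqref{eq:g} and its derivative in $z$, the poles $\zeta_k(t)$ and the residues $r_k(t)=r_kg_t'(\zeta_k)$ evolve as
\begin{equation}\label{eq:residues}
\dot\zeta_k=v_t(\zeta_k),\qquad \dot r_k=v_t'(\zeta_k)\,r_k.
\end{equation}
These equations respect conjugation and keep $r_k$ non-zero, so $R_t$ is a real rational function with exactly $n+1$ poles, all simple. Set
\[
e_j(t)=R_t'(x_j(t)),
\]
so that $e_j(0)=0$. We often omit the argument $t$.

\begin{lem}\label{lem:transport}
For almost every $t<\tau$,
\begin{equation}\label{eq:transport}
\partial_tR_t(z)+v_t(z)R_t'(z)=\sum_j\frac{2\nu_je_j}{z-x_j}.
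\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:residues} the left side equals
\[
a\,v_t(z)-\sum_kr_k\,\frac{v_t(z)-v_t(\zeta_k)-v_t'(\zeta_k)(z-\zeta_k)}{(z-\zeta_k)^2}.
\]
This rational function is regular at each $\zeta_k$ and vanishes at infinity. It is therefore the sum of its principal parts at the $x_j$, which are those of $v_tR_t'$.
\end{proof}

The next lemma compares $R_t'$ with
\[
F_t(z)=\frac{\prod_j(z-x_j(t))}{\prod_k(z-\zeta_k(t))^2}.
\]

\begin{lem}\label{lem:critical}
The $e_j$ solve a homogeneous linear system, and $e_j(t)=0$ for all $j$ and all $t<\tau$.
\end{lem}

\begin{proof}
Rewrite \eqref{eq:transport} as $\partial_tR_t(z)=-\sum_i2\nu_i\,(R_t'(z)-e_i)/(z-x_i)$, and differentiate in $z$ at $z=x_j$. The term $i=j$ contributes $-\nu_jR_t'''(x_j)$, so the chain rule gives
\begin{equation}\label{eq:edot}
\dot e_j=\Big(\dot x_j-\sum_{i\ne j}\frac{2\nu_i}{x_j-x_i}\Big)R_t''(x_j)-\nu_jR_t'''(x_j)+\sum_{i\ne j}2\nu_i\,\frac{e_j-e_i}{(x_j-x_i)^2}.
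\end{equation}
By \eqref{eq:x} the first two terms add up to $\nu_j\Lambda_j(R_t')$, where $\Lambda_j(f)=U_jf'(x_j)-f''(x_j)$.

Let $G_j=F_t/(z-x_j)$. Logarithmic differentiation shows that
\[
U_j=2\,\frac{G_j'(x_j)}{G_j(x_j)}=\frac{F_t''(x_j)}{F_t'(x_j)},
\]
that is, $\Lambda_j(F_t)=0$. The quotient $R_t'/F_t$ is regular at the $\zeta_k$ and has at most simple poles at the $x_i$. It is bounded at infinity, because $F_t\to1$ when $d=n$, while $F_t\sim z^{-2}$ and $R_t'=O(z^{-2})$ when $d=n+1$. Its partial fraction expansion, multiplied by $F_t$, therefore reads
\begin{equation}\label{eq:interpolation}
R_t'=c(t)F_t+\sum_ie_i\,\frac{G_i}{G_i(x_i)}
\end{equation}
for some constant $c(t)$. Applying $\Lambda_j$ removes the first term, and \eqref{eq:edot} becomes
\[
\dot e_j=\nu_j\sum_i\frac{\Lambda_j(G_i)}{G_i(x_i)}\,e_i+\sum_{i\ne j}2\nu_i\,\frac{e_j-e_i}{(x_j-x_i)^2}.
\]
Each coefficient is a locally integrable weight times a continuous function on $[0,\tau)$. Since every $e_j(0)$ is zero, Gr\"onwall's inequality gives $e_j\equiv0$.
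\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Write $F_0(z)=h_k(z)/(z-\zeta_k)^2$, where $h_k$ is holomorphic and non-zero at $\zeta_k$. The difference of the two sides of \eqref{eq:stationary} is $h_k'(\zeta_k)/h_k(\zeta_k)$, so $F_0$ has no residues. Hence $F_0$ is the derivative of
\[
R(z)=F_0(\infty)\,z-\sum_k\frac{h_k(\zeta_k)}{z-\zeta_k},
\]
where $F_0(\infty)$ is $1$ if $\infty\in\bfs\zeta$ and $0$ otherwise. This function is real by symmetry, its poles are simple and form the set $\bfs\zeta$, and $R'$ vanishes on $\bfs x$. By the criterion of Section \ref{subsec:review}, $R\in\CRR_{n+1}(\bfs x)$.

(ii) By Lemma \ref{lem:critical} and the same criterion, $R_t\in\CRR_{n+1}(\bfs x(t))$. The two lemmas together give $\partial_tR_t+v_tR_t'=0$. If $z\notin\bfs\zeta$, then $g_t(z)$ never meets a pole $\zeta_k(t)$, because distinct trajectories of \eqref{eq:g} are disjoint. Thus $t\mapsto R_t(g_t(z))$ is locally absolutely continuous, its derivative is zero almost everywhere, and
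\begin{equation}\label{eq:conjugacy}
R_t(g_t(z))=R(z),\qquad t<\tau_z\wedge\tau.
\end{equation}
For $z\in\bfs\zeta$ both sides are infinite. This proves $R\circ g_t^{-1}=R_t$.

(iii) Real points lie in $\Gamma(R)$, so let $z\in K_t\cap\H$ and put $\sigma=\tau_z\le t<\tau$. By the definition of $\tau_z$ there are an index $j$ and times $s_m\uparrow\sigma$ with $g_{s_m}(z)\to x_j(\sigma)$. The point $x_j(\sigma)$ is not a pole of $R_\sigma$, and the poles and residues of $R_s$ are continuous in $s$. Letting $m\to\infty$ in \eqref{eq:conjugacy} therefore gives
\[
R(z)=R_\sigma(x_j(\sigma))\in\R. \qedhere
\]
\end{proof}

\section{An Example}\label{sec:example}

Take $\bfs x=\{-1,1\}$, $\bfs\zeta=\{0,\infty\}$, $R(z)=z+1/z$, and $\nu_1=\nu_2=1/4$, as in \cite[Example 7.1]{ABKM}. The driving functions are $\pm\sqrt{1-t}$, the pole stays at the origin, and $\tau=1$. Since $v_t'(0)=-1/(1-t)$, equation \eqref{eq:residues} gives $r_1(t)=1-t$. Hence
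\[
R_t(z)=z+\frac{1-t}{z},
\]
whose critical points are indeed $\pm\sqrt{1-t}$. By the proof of part (iii), a point swallowed at time $\sigma$ satisfies $z+1/z=\pm2\sqrt{1-\sigma}$, so the hull lies on the unit circle.

\section{Concluding Remarks}\label{sec:conclusion}

The weights $2$ and $-4$ are motivated in \cite{ABKM} by conformal field theory. They can also be read off from \eqref{eq:edot}, which holds for any absolutely continuous driving functions before a collision. If the $e_j$ vanish identically, then $R_t'=c(t)F_t$ by \eqref{eq:interpolation}, with $c(t)\ne0$. Equation \eqref{eq:edot} then forces
\[
\dot x_j=\nu_j\,\frac{R_t'''(x_j)}{R_t''(x_j)}+\sum_{i\ne j}\frac{2\nu_i}{x_j-x_i},
\]
which is \eqref{eq:x}. So these are the only driving functions that remain critical points of $R_t$, and the weight of each finite force point is twice the order of $R'$ there.

The two facts that we bypassed can be recovered afterwards. The stationary relation holds at time $t$ because $R_t'=c(t)F_t$ has no residues. Differentiating \eqref{eq:conjugacy} in $z$ and letting $z\to\infty$ shows that $c$ is constant, and then that $g_t'(z)F_t(g_t(z))=F_0(z)$. This is the integral of motion of \cite[Theorem 2.7]{ABKM}. That result also covers data that violate \eqref{eq:stationary}, a case which our argument does not address and Theorem \ref{thm:main} does not need.

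Finally, the method also applies in the setting of \cite{Zhang}, where there are $N\ge2d$ driving functions and $R$ has a pole of order $N-2d+1$ at infinity. Replace $az+b$ in \eqref{eq:Rt} by the polynomial $p_t$ that starts from the polynomial part of $R$ and solves the linear equation
\[
\partial_tp_t(z)=-\sum_{j=1}^N2\nu_j\,\frac{p_t'(z)-p_t'(x_j)}{z-x_j}.
\]
The right side has lower degree than $p_t$, so the degree of $p_t$ is constant and $R_t'/F_t$ is again bounded at infinity. Equation \eqref{eq:transport} holds for $p_t$ by definition, and for the remaining terms of $R_t$ as before. The rest of the argument is unchanged, and gives $R\circ g_t^{-1}=R_t$, $R_t'=c(t)F_t$, and $K_t\subset\Gamma(R)$.

\end{document}
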